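\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sut}{\mathsf{SU}(2)}
\newcommand{\Uu}{\mathsf{U}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Hfng}{\Hom(F_n,G)}
\newcommand{\Hfngg}{\Hom(F_n,G)/G}
\newcommand{\Ou}{\mathsf{Out}(F_n)}
\newcommand{\Aufn}{\mathsf{Aut}(F_n)}

\begin{document}
\title[Ergodicity from an orthogonality relation]
{Ergodicity of the outer automorphism group of a free group
from an orthogonality relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Goldman and
Gelander that $\Ou$ acts ergodically on $\Hfngg$ when $n>2$ and $G$ is a
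compact connected Lie group.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a compact Lie group and let $F_n$ be the free group on
$X_1,\dots,X_n$. Evaluation on the generators identifies $\Hfng$ with
$G^n$. Haar probability measure on $G^n$ is preserved by the Nielsen
transformations, and hence by $\Aufn$. Its image in the quotient $\Hfngg$
by conjugation is therefore preserved by $\Ou$. This note gives a new
proof of the following result.

\begin{theorem*}
Let $G$ be a compact connected Lie group and let $n>2$. Then $\Aufn$ acts
ergodically on $\Hfng$, and $\Ou$ acts ergodically on $\Hfngg$.
\end{theorem*}

Goldman~\cite{Goldman} proved this for groups locally isomorphic to
products of copies of $\sut$ and $\Uu(1)$, and conjectured it in general.
His proof combines the ergodic decomposition for the mapping class group
of a holed sphere~\cite{Erg} with a study of trace coordinates. He also
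noted that the statement fails for $n=2$ and $G=\sut$, where the trace of
the commutator is invariant.

Gelander~\cite{Gelander} proved the conjecture, by the argument that
is also presented in \cite{GelanderSurvey} and \cite[Theorem~4.7]{CMS}.
He considers the two automorphisms that multiply $X_1$ on the left by $X_2$
and by $X_3$, and shows that a function invariant under both does not
depend on the first coordinate. For this he uses the theorem that almost
every pair of elements generates a dense subgroup of $G$, and that is where
the work lies. Its proof for semisimple $G$ in
\cite[Lemmas~1.2--1.4]{Gelander} uses the decomposition into simple
factors, the Zariski topology, Burnside's theorem, and the existence of
one generating pair, for which it refers to Kuranishi. Central tori
are handled separately.

We keep Gelander's two automorphisms and his plan of removing one
coordinate at a time, but we need no information about the subgroup that a
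pair generates. Two changes of variable give an orthogonality relation
(Lemma~\ref{lem:orth}). In the limit it says that the derivative of a
smoothed invariant function is orthogonal to itself. Besides Fubini's
theorem, the tools are the continuity of translation in $L^2$ and smoothing
by convolution. No structure theory or representation theory of $G$ enters,
and all $G$ are treated at once. The smoothing is the standard device of
G{\aa}rding~\cite{Garding}, and the idea of extracting extra invariance
from an inner product by continuity is familiar from Mautner's
lemma~\cite{Mautner}. I have not seen the orthogonality relation elsewhere.

Goldman observed that the Theorem for $G\times G$ implies weak mixing
for $G$:

\begin{corollary*}
Under the same hypotheses, every finite-dimensional $\Ou$-invariant
subspace of $L^2(\Hfngg)$ contains only constant functions.
\end{corollary*}

The Theorem is proved in \S\S\ref{sec:reduction}--\ref{sec:general}.
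In \S\ref{sec:consequences} we deduce the Corollary, and we recover the
theorem on dense subgroups as a by-product.

\section{Invariant functions on the representation variety}
\label{sec:reduction}

From now on $G$ is a compact connected Lie group, $n>2$, and all integrals
are taken with respect to Haar probability measure.

An $\Ou$-invariant measurable subset of $\Hfngg$ pulls back to an
$\Aufn$-invariant subset of $G^n$ of the same measure. So it suffices to
prove the first assertion of the Theorem. Let $E\subset G^n$ be a Borel set
that is $\Aufn$-invariant up to null sets. After replacing $E$ by the
intersection of its countably many translates, we may assume that it is
exactly invariant. We must show that its indicator function $f$ is
constant almost everywhere.

We shall use only that $f$ is symmetric in its $n$ variables and that
\begin{equation}\label{eq:nielsen}
f(x_jx_1,x_2,\dots,x_n)=f(x_1,x_2,\dots,x_n)\qquad\text{for } j=2,3.
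\end{equation}
Write $M_i$ for the operator that averages a function over its $i$-th
variable. It is bounded on $L^2$. The main step is to prove that $f=M_1f$.

\section{Three generators}\label{sec:three}

Denote a point of $G^3$ by $(x,a,b)$. Then \eqref{eq:nielsen} reads
\begin{equation}\label{eq:inv}
f(ax,a,b)=f(x,a,b)=f(bx,a,b)\qquad\text{for all } x,a,b\in G.
\end{equation}

\subsection{An orthogonality relation}
For $g\in G$, define operators on the real Hilbert space $L^2(G^3)$ by
\begin{align*}
(L_gu)(x,a,b)&=u(gx,a,b),\\
(W_gu)(x,a,b)&=u(x,ga,g^{-1}b).
\end{align*}
They are commuting isometries, and the adjoint of $L_g$ is $L_{g^{-1}}$.
Note that $W_g$ moves $a$ and $b$ in opposite directions. This is what
requires a third generator.

\begin{lemma}\label{lem:orth}
If a bounded Borel function $f\colon G^3\to\R$ satisfies \eqref{eq:inv},
then for every $g\in G$,
\begin{equation*}
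\big\langle\, W_g(L_gf-f),\; L_gf-f \,\big\rangle=0 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $k=W_gf$. By \eqref{eq:inv} at the point $(x,ga,g^{-1}b)$,
\begin{equation*}
k(gax,a,b)=k(x,a,b)=k(g^{-1}bx,a,b).
\end{equation*}
The substitutions $x\mapsto ax$ and $x\mapsto bx$ therefore give,
respectively,
\begin{align*}
\langle L_gk,f\rangle
 &=\int_{G^3} k(gax,a,b)\,f(ax,a,b)=\langle k,f\rangle,\\
\langle L_{g^{-1}}k,f\rangle
 &=\int_{G^3} k(g^{-1}bx,a,b)\,f(bx,a,b)=\langle k,f\rangle.
\end{align*}
Since $W_g$ commutes with $L_g$, the inner product in the statement is
\begin{equation*}
\langle L_gk-k,\,L_gf-f\rangle
=2\langle k,f\rangle-\langle L_gk,f\rangle-\langle L_{g^{-1}}k,f\rangle
=0. \qedhere
\end{equation*}
\end{proof}

\subsection{Passing to the limit}
We now smooth $f$ in the variable $x$ and let $g$ tend to the identity.

\begin{prop}\label{prop:indep}
If a bounded Borel function $f\colon G^3\to\R$ satisfies \eqref{eq:inv},
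then $f=M_1f$ almost everywhere.
\end{prop}

\begin{proof}
For a smooth function $\varphi\colon G\to\R$, put
\begin{equation*}
h(x,a,b)=\int_G f(xz^{-1},a,b)\,\varphi(z)\,dz
        =\int_G f(z,a,b)\,\varphi(z^{-1}x)\,dz .
\end{equation*}
By the first formula, $h$ is a bounded Borel function satisfying
\eqref{eq:inv}. By the second, $h$ is smooth in $x$, and its first
derivatives in $x$ are bounded on $G^3$.

Take $\xi$ in the Lie algebra of $G$ and let $g_t=\exp(t\xi)$. As $t\to0$,
the difference quotients $u_t=(L_{g_t}h-h)/t$ converge pointwise and
boundedly, hence in $L^2$, to
\begin{equation*}
u(x,a,b)=\frac{d}{dt}\Big|_{t=0}h(g_tx,a,b).
\end{equation*}
Since translation is continuous in $L^2$, we also have
\begin{equation*}
\|W_{g_t}u_t-u\|\le\|u_t-u\|+\|W_{g_t}u-u\|\longrightarrow0 .
\end{equation*}
Lemma~\ref{lem:orth}, applied to $h$, says that
$\langle W_{g_t}u_t,u_t\rangle=0$ for all $t\ne0$. In the limit,
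$\langle u,u\rangle=0$.

Let $\xi$ run through a basis. For almost every $(a,b)$, the differential
of the smooth function $x\mapsto h(x,a,b)$ then vanishes almost everywhere,
and so everywhere. As $G$ is connected, this function is constant. Thus
$h=M_1h$ in $L^2$. When $\varphi$ runs through an approximate identity,
$h\to f$ in $L^2$, and hence $f=M_1f$.
\end{proof}

\section{Arbitrary rank}\label{sec:general}

Return to the function $f$ on $G^n$ of \S\ref{sec:reduction}. By
\eqref{eq:nielsen}, Proposition~\ref{prop:indep} applies to $f$ as a
function of its first three variables, for each fixed value of the others.
Fubini's theorem gives $f=M_1f$ in $L^2(G^n)$. By symmetry $f=M_if$ for
every $i$, so
\begin{equation*}
f=M_1M_2\cdots M_nf=\int_{G^n}f
\end{equation*}
almost everywhere. This proves the Theorem. \qed

\section{Two consequences}\label{sec:consequences}

\subsection{Weak mixing}
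To prove the Corollary, let $e_1,\dots,e_m$ be an orthonormal basis of an
invariant subspace $V\subset L^2(\Hfngg)$. The orthogonal projection onto
$V$ has integral kernel
\begin{equation*}
K(p,q)=\sum_{j=1}^m e_j(p)\,\overline{e_j(q)} .
\end{equation*}
This is an $\Ou$-invariant function on
\begin{equation*}
\big(\Hfngg\big)^2\cong\Hom(F_n,G\times G)/(G\times G).
\end{equation*}
By the Theorem for $G\times G$, the kernel $K$ is constant almost
everywhere. Hence so is every element of $V$. \qed

\subsection{Dense subgroups}
The result on which Gelander's proof rests now follows in a few lines. Its
history goes back to Auerbach~\cite{Auerbach}; see also
Field~\cite{Field}.

\begin{prop}
For almost every $(a,b)\in G^2$, the subgroup generated by $a$ and $b$ is
dense in $G$.
\end{prop}

\begin{proof}
Let $d$ be a left-invariant Riemannian distance on $G$. The function
\begin{equation*}
f(x,a,b)=\inf_{w\in F_2} d\big(x,w(a,b)\big)
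\end{equation*}
is bounded and Borel, and it satisfies \eqref{eq:inv}. By
Proposition~\ref{prop:indep}, for almost every $(a,b)$ the continuous
function $x\mapsto f(x,a,b)$ is constant. It vanishes at the identity, so
it vanishes on all of $G$.
\end{proof}

\end{document}
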